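# The radiation condition for the high-frequency Helmholtz equation: a necessary and sufficient criterion, with and without trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castella proved that the solution of the Helmholtz equation with a slowly varying index converges weakly to the outgoing solution with frozen index, assuming non-trapping and a transversality condition on the rays that return to the source. For every smooth non-trapping long-range index, we find the asymptotics of the resolvent in operator norm. The radiation condition holds if and only if the Fourier transform of the distribution of the actions of the returning rays vanishes at infinity. This is automatic for real-analytic indices, and for almost every position of the source. It can hold even when a set of rays of positive measure returns. We then allow arbitrary trapping, provided the index is positive and almost every ray from the source escapes. In that case the radiation condition holds along a set of frequencies of density one if and only if the distribution of actions has no atoms.

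## 1. Introduction

### 1.1 The problem

Let $d\ge2$, and let $n^2\in C^\infty(\mathbb R^d;\mathbb R)$ satisfy, for some $\delta_0>0$,
$$n^2(0)>0,\qquad n_\infty^2>0,\qquad |\partial^\beta(n^2-n^2_\infty)|\le C_\beta\langle x\rangle^{-\delta_0-|\beta|}.\tag{1.1}$$
We write $h$ for the small parameter $\varepsilon$ of [Ca]. For $0<\alpha\le1$ consider
$$ih\alpha\, w^h+\tfrac12\Delta w^h+n^2(hx)w^h=S .$$
Put $k=\sqrt{2n^2(0)}$ and
$$H_h=-\tfrac12\Delta-n^2(hx),\qquad R_h(\alpha)=(H_h-ih\alpha)^{-1},\qquad R_0=(H_0-i0)^{-1}.$$
Then $w^h=-R_h(\alpha)S$, and the outgoing solution with frozen index is $w^{\rm out}=-R_0S$. It was conjectured in [BCKP, CPR] that $w^h\to w^{\rm out}$.

We write $\|f\|_s=\|\langle x\rangle^sf\|_{L^2}$ for the norm of $L^2_s$, and $\|T\|_{(s)}$ for the operator norm $L^2_s\to L^2_{-s}$. Also $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\mathbb S$ is the unit sphere.

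The rays from the source and their action are
$$\dot X=\Xi,\quad \dot\Xi=\nabla n^2(X),\quad (X,\Xi)(0,\xi)=(0,\xi),\qquad A(t,\xi)=\int_0^t\Big(\tfrac12|\Xi|^2+n^2(X)\Big)dt'.$$
The index is *non-trapping* if every trajectory of zero energy $\frac12|\xi|^2-n^2(x)$, from any starting point, tends to infinity. A direction $\omega\in\mathbb S$ *escapes* if $|X(t,k\omega)|\to\infty$ as $t\to+\infty$.

The set of *loops* and its natural measure $m$ are defined by
$$\mathcal L=\{(t,\omega)\in(0,\infty)\times\mathbb S:\ X(t,k\omega)=0\},\qquad \int_{\mathcal L}F\,dm=\int_{\mathbb S}\ \sum_{t:(t,\omega)\in\mathcal L}F(t,\omega)\,d\omega .$$
On $\mathcal L$, all functions of $(t,\xi)$ are evaluated at $\xi=k\omega$. The *action measure* is the push-forward $\mu=A_*m$, a measure on $\mathbb R$.

### 1.2 Previous results

* Castella [Ca] proved that $w^h\to w^{\rm out}$ in $\mathcal S'$ for $S\in\mathcal S$ and $d\ge3$. He assumed non-trapping, and that the loops form a clean submanifold of dimension less than $d-1$. Wang and Zhang [WZ] obtained convergence under the stronger virial condition.
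* Bony [Bo] treated the companion problem for the Wigner measure, assuming non-trapping and $m(\mathcal L)=0$. This is the weakest non-refocusing hypothesis I know of in the literature. Royer [Ro1, Ro2] keeps this hypothesis and allows trapped rays if they are damped by an absorption that persists in the limit.
* Castella and Klak [CK] showed that convergence fails for one explicit index, a smoothed spherical mirror, and computed the extra term for it. Bony [Bo] gives a related example.
* Uniform bounds for non-trapping indices are due to Castella and Jecko [CJ]. Under strong trapping, Lafontaine, Spence and Wunsch [LSW] proved polynomial resolvent bounds for most frequencies.

### 1.3 New results

Let $B=\partial_\xi X$, $D=\partial_\xi\Xi$ and $Z=D-iB$. On $\mathcal L$ define, with bilinear dot products,
$$Q=\begin{pmatrix} ik^2-\Xi\cdot\nabla n^2(0)&-Z\omega\cdot\Xi\\ -Z\omega\cdot\Xi&-Z\omega\cdot B\omega\end{pmatrix},\qquad q=(\det Z)^{1/2}\,\det(-iQ)^{-1/2}.$$
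We show in §3 that $Z$ and $Q$ are always invertible and that $\operatorname{Im}Q\ge0$. The first square root is continued from the value $1$ at $t=0$. The second is the usual stationary phase branch [Hö, §3.4]. So $q$ is continuous and nowhere zero. Set
$$K_h[\rho]f(x)=\frac{ik^{d-1}}{(2\pi)^{d-1}}\int_{\mathcal L}\rho(t)\,e^{iA/h}\,q\,e^{ix\cdot\Xi}\,\hat f(k\omega)\,dm,\qquad K_{h,\alpha}=K_h[e^{-\alpha t}].$$

**Theorem 1.** *Assume (1.1) and non-trapping. Then $\mu$ is finite, and for every $s>1/2$,*
$$\lim_{h\to0}\ \sup_{0<\alpha\le1}\|R_h(\alpha)-R_0-K_{h,\alpha}\|_{(s)}=0.\tag{1.2}$$
*Moreover, the following are equivalent.*

(a) *For some choice of $\alpha=\alpha_h\in(0,1]$, we have $w^h\to w^{\rm out}$ in $\mathcal S'$ for every $S\in\mathcal S$.*

(b) *For every $s>1/2$, $\ \sup_{0<\alpha\le1}\|R_h(\alpha)-R_0\|_{(s)}\to0$.*

(c) *$\int_{\mathcal L}e^{i\lambda A}\,dm\to0$ as $\lambda\to\infty$. That is, $\mu$ is a Rajchman measure.*

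A set $\Lambda\subset[1,\infty)$ has *density one* if $|\Lambda\cap[1,T]|/T\to1$.

**Theorem 2.** *Assume (1.1), that $n^2>0$ everywhere, and that almost every direction $\omega\in\mathbb S$ escapes. No other condition is imposed on trapped trajectories. The following are equivalent.*

(a′) *For some set $\Lambda$ of density one and some choice of $\alpha_h\in(0,1]$, we have $w^h\to w^{\rm out}$ in $\mathcal S'$ for every $S\in\mathcal S$, as $1/h\to\infty$ in $\Lambda$.*

(b′) *For every $s>(d+1)/2$, $\ \sup_{0<\alpha\le1}\|R_h(\alpha)-R_0\|_{(s)}\to0$ as $1/h\to\infty$ in a set of density one.*

(c′) *$\mu$ has no atoms.*

Positivity of $n^2$ follows from the standing assumptions of [Ca], since a zero of a nonnegative $n^2$ is a trapped equilibrium.

**Corollary 3.**

(i) *If $n^2$ satisfies (1.1), is non-trapping and is real-analytic, then (b) holds.*

(ii) *If $n^2$ satisfies (1.1) and is non-trapping, then (b) holds for the index $n^2(x_0+\cdot)$, for almost every $x_0\in\{n^2>0\}$.*

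(iii) *If $n^2>0$ satisfies (1.1) and almost every zero-energy trajectory escapes, then (b′) holds for $n^2(x_0+\cdot)$, for almost every $x_0$.*

The next result shows that Bony's condition $m(\mathcal L)=0$ is not necessary for convergence, and that (c) and (c′) are different conditions.

**Theorem 4.** *For every $d\ge2$ there are two smooth, positive, non-trapping indices, constant outside a compact set and with $m(\mathcal L)>0$, such that:*

(i) *the first satisfies (b);*

(ii) *the second satisfies (b′) but not (a).*

Theorem 1 contains the main theorem of [Ca], whose hypothesis implies $\mu=0$. To my knowledge, all four statements are new. The case in which a set of directions of positive measure is trapped is not treated.

**Sources of the method.** The time-dependent approach follows [Ca, Bo], and the parametrix is of the type introduced in [LSV]. Applying stationary phase for each fixed direction is Safarov's method for the pointwise Weyl law on compact manifolds, where a similar loop term appears [SV]. The arguments of §7 adapt ideas from [SV, SZ]. In §8 we use Herglotz–Wiechert inversion and an argument in the style of Erdős and Salem. Trapping is handled by the Kolmogorov–Smirnov inequality for Herglotz functions.

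## 2. Preliminaries

Throughout, $\sigma$ denotes a number in $(1/2,1)$. Let $P=-\frac{h^2}2\Delta-n^2(x)$ and $f_h=h^{-d/2}f(\cdot/h)$, so that $(H_hf)_h=Pf_h$. Put
$$\Omega(R)=\{(x,\xi):\ |x|>R,\ |\xi|>n_\infty,\ x\cdot\xi>\tfrac12|x||\xi|\}.$$

We use two published estimates. They hold for **non-trapping** long-range indices, for small $h$, uniformly in $0<\alpha\le1$.

**(E1)** $\|(P-ih\alpha)^{-1}\|_{(\sigma)}\le C/h$. See [RT1].

**(E2)** For each $\chi\in C_c^\infty(\mathbb R^d)$ there is $R$ such that, for every $b\in C_c^\infty(\Omega(R))$,
$$\|\chi(P-ih\alpha)^{-1}\mathrm{Op}_h(b)\|_{L^2\to L^2}=O(h^\infty).$$
See [RT2, Lemma 2.3]. For long-range potentials and complex energies, see [Bo, §3] or take the transpose of [Ro2, Proposition 2.5].

**Lemma 2.1.** (i) *There is $t_0>0$ such that every loop has $t>t_0$. Near each of its points, $\mathcal L$ lies in a smooth graph $t=T(\omega)$. The set $\mathcal L_T=\mathcal L\cap\{t\le T\}$ is compact, and*
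$$\int_{\mathcal L_T}\big(|u(\omega)|^2+|u(\Xi/k)|^2\big)\,dm\le C_T\|u\|^2_{L^2(\mathbb S)}.$$

(ii) *The set $\mathcal E$ of escaping directions is open. For each compact $E\subset\mathcal E$ and each $R$, there is $T$ such that $(X,\Xi)(t,k\omega)\in\Omega(R)$ for all $t\ge T$ and $\omega\in E$.*

*Proof.* (i) The expansion $X=tk\omega+O(t^2)$ gives $t_0$, and hence compactness. At a loop $|\partial_tX|=k$, so the implicit function theorem, applied to one component of $X$, gives the graph.

A direction has at most $T/t_0$ loops in $\mathcal L_T$, which bounds the first term. Finitely many graphs cover $\mathcal L_T$, so $m$ is comparable there to $(d-1)$-dimensional Hausdorff measure. Time reversal $(t,\omega)\mapsto(t,-\Xi/k)$ is a Lipschitz involution of $\mathcal L_T$. It therefore changes $m$ by a bounded factor, which bounds the second term.

(ii) At zero energy,
$$(\tfrac12|X|^2)''=(X\cdot\Xi)'=2n^2(X)+X\cdot\nabla n^2(X).\tag{2.1}$$
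The right side is at least $n_\infty^2$ outside some closed ball. So a ray escapes if and only if at some time it lies outside that ball with $X\cdot\Xi>0$. This is an open condition. Integrating (2.1) gives, uniformly on $E$,
$$X\cdot\Xi\sim2n_\infty^2t,\qquad |X|^2\sim2n_\infty^2t^2,\qquad |\Xi|^2\to2n_\infty^2.\qquad\square$$

Define
$$e_h(f)=\operatorname{Im}\langle R_h(1)f,f\rangle=h\|R_h(1)f\|^2=h^{-1}\big\langle(1+H_h^2/h^2)^{-1}f,f\big\rangle .$$
The next bound needs no dynamical assumption.

**Lemma 2.2.** *For $0<h\le1$ we have $\|R_h(1)\|_{(\sigma)}\le C$. In particular $e_h(f)\le C\|f\|_\sigma^2$.*

*Proof.* Let $f\in\mathcal S$, $u=R_h(1)f$ and $E=\|f\|_\sigma(\|u\|_{-\sigma}+\|\nabla u\|_{-\sigma})$. Pairing the equation with $u$ gives
$$h\|u\|^2+h\|\nabla u\|^2\le CE.$$

Let $F'(r)=2-r^{1-2\sigma}$. For $L\ge1$ put $\varphi=LF(\langle x/L\rangle)$ and $W=\langle x/L\rangle^{-2\sigma}$. Then $\nabla\varphi$ and $\Delta\varphi$ are bounded, and
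$$\varphi''\ge cL^{-1}W,\qquad|\Delta^2\varphi|\le CL^{-3}W,\qquad|\Delta W|\le CL^{-2}W.$$
With $Yu=\nabla\varphi\cdot\nabla u+\frac12(\Delta\varphi)u$, the Morawetz identity reads
$$\operatorname{Re}\langle H_hu,Yu\rangle=\tfrac12\int\varphi''\nabla u\cdot\nabla\bar u-\tfrac18\int\Delta^2\varphi\,|u|^2+\tfrac h2\int(\nabla n^2)(hx)\cdot\nabla\varphi\,|u|^2 .$$
Since $H_hu=f+ihu$, we get
$$\int W|\nabla u|^2\le CL^{-2}\int W|u|^2+C_LE.$$

Now pair the equation with $Wu$. Because $2\sigma>1$, we have $W|n^2(hx)-n^2(0)|\le C_Lh$, and therefore
$$n^2(0)\int W|u|^2\le\tfrac12\int W|\nabla u|^2+CL^{-2}\int W|u|^2+C_LE .$$
Fixing $L$ large gives $\|u\|_{-\sigma}^2+\|\nabla u\|^2_{-\sigma}\le CE$, which proves the lemma. $\square$

**Lemma 2.3.** *Suppose that $T_j$, $\Delta T_j$ and $\Delta T_j^*$ are uniformly bounded in $\|\cdot\|_{(s_0)}$, and that $\langle T_jf,g\rangle\to0$ for $f,g$ in dense subsets of $L^2_{s_0}$. Then $\|T_j\|_{(s)}\to0$ for every $s>s_0$.*

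*Proof.* By elliptic regularity and Rellich's theorem, a sequence bounded in $L^2_{-s_0}$ together with its Laplacian is precompact in $L^2_{-s}$. For fixed $g\in L^2_s$, the weakly null sequence $T_j^*g$ thus tends to zero in $L^2_{-s}$. If $f_j$ is bounded in $L^2_s$, it follows that $T_jf_j$ is weakly null. Being precompact, it tends to zero in $L^2_{-s}$. $\square$

We apply this to $R_h(\alpha)-R_0$ and to $R_h(\alpha)-R_0-K_{h,\alpha}$. The bounds on the Laplacians follow from bounds on the individual operators, by the resolvent equations and $H_0K_{h,\alpha}=H_0K_{h,\alpha}^*=0$.

## 3. Finite times

No dynamical assumption is made in this section.

### 3.1 A parametrix

The matrix $B^TD$ is symmetric, so $Z^*Z=D^TD+B^TB>0$ and $Z$ is invertible. With $z=x-X(t,\xi)$, put
$$\phi=A+\Xi\cdot z+\tfrac i2|z|^2,\qquad I[a](t,x)=(2\pi)^{-d}h^{-d/2}\int e^{i\phi/h}a\,d\xi .$$
Using $\partial_\xi A=B^T\Xi$ and conservation of energy, we find
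$$\partial_\xi\phi=Z^Tz,\qquad\partial_t\phi=-\tfrac12(|\xi|^2-k^2)+\big(\nabla n^2(X)-i\Xi\big)\cdot z.\tag{3.1}$$

**Lemma 3.1.** *Let $\hat f\in C_c^\infty$, and let $T,J>0$. There is a finite sum $a=\sum h^ja_j(t,\xi)$, with the $a_j$ smooth and supported in $\xi\in\operatorname{supp}\hat f$, and with $a_0=(\det Z)^{1/2}\hat f$, such that $v=I[a]$ satisfies*
$$v(0)=f_h+O(h^J),\qquad(-ih\partial_t+P)v=O(h^{J+1})$$
*in every $L^2_s$, uniformly on $[0,T]$. Hence $v(t)=e^{-itP/h}f_h+O(h^J)$ in $L^2$.*

*Proof.* Write $V=-n^2$. Direct computation gives
$$(-ih\partial_t+P)I[a]=I\Big[\big(V(x)-V(X)-\nabla V(X)\cdot z-\tfrac12|z|^2\big)a-ih\big(\partial_ta+\tfrac{id}2a\big)\Big].$$
Expand $V(x)$ in powers of $z$. Since $|e^{i\phi/h}|=e^{-|z|^2/2h}$, a Taylor remainder of order $N$ contributes $O(h^{(N-d)/2})$ in every $L^2_s$.

By (3.1) and integration by parts,
$$I[z_jb]=ih\,I\Big[\sum_l\partial_{\xi_l}\big((Z^{-1})_{lj}\,b\big)\Big].$$
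Each use of this identity gains a factor $h$ and lowers the degree in $z$ by one or two. With $G=V''(X)-\mathrm{Id}$, the quadratic term $\frac12(Gz\cdot z)a$ becomes $-\frac{ih}2\operatorname{tr}(Z^{-1}GB)\,a$ plus terms of order $h^2$. Terms of higher degree become terms of order at least $h^2$.

The linearized flow equations give $\dot Z=-GB-iZ$. Up to the Taylor remainder, the amplitude is therefore
$$-ih\big(\partial_t-\tfrac12\operatorname{tr}(Z^{-1}\dot Z)\big)a+\sum_{j\ge2}h^jL_ja,$$
where the sum is finite and the $L_j$ are differential operators in $\xi$.

Solve the resulting transport equations successively, with $a_j(0,\cdot)=(-\Delta_\xi/2)^j\hat f/j!$. The first gives $a_0=(\det Z)^{1/2}\hat f$. At $t=0$,
$$h^{d/2}v(0,hy)=e^{-h|y|^2/2}\sum_j\frac{(h|y|^2/2)^j}{j!}f(y).$$
Taking enough terms proves both estimates. The last assertion follows from Duhamel's formula. $\square$

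### 3.2 The contribution of the loops

For $\rho\in C_c^\infty([0,\infty))$ put
$$R_h[\rho]=\frac ih\int_0^\infty\rho(t)e^{-itH_h/h}\,dt=h^{-1}F_\rho(H_h/h),\qquad F_\rho(\tau)=i\int_0^\infty\rho(t)e^{-it\tau}dt.$$
The same formula with $\rho=e^{-\alpha t}$ gives $R_h(\alpha)$. The function $\rho-\rho(0)e^{-t}$ vanishes at $0$, so its transform is $O((1+\tau^2)^{-1})$. By the spectral theorem,
$$\big|\langle(R_h[\rho]-\rho(0)R_h(1))f,g\rangle\big|\le C_\rho\,e_h(f)^{1/2}e_h(g)^{1/2}.\tag{3.2}$$

**Proposition 3.2.** *For $f,g\in L^2_\sigma$,*
$$\big\langle(R_h[\rho]-\rho(0)R_0-K_h[\rho])f,g\big\rangle\to0,$$
*uniformly for $\rho$ in bounded subsets of $C_c^\infty([0,\infty))$.*

*Proof.* **Step 1: the phase.** Let $\psi=\phi|_{x=0}$, so that $\operatorname{Im}\psi=|X|^2/2$. Write $\xi=r\omega$. By (3.1),
$$\partial_t\psi=-\tfrac12(r^2-k^2)+\big(i\Xi-\nabla n^2(X)\big)\cdot X,\qquad\partial_r\psi=-Z\omega\cdot X.\tag{3.3}$$
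For $t,r>0$, the conditions $\operatorname{Im}\psi=0$ and $\nabla_{t,r}\psi=0$ thus say exactly that $r=k$ and $(t,\omega)\in\mathcal L$. At such a point $\psi=A$, and the Hessian of $\psi$ in $(t,r)$ is $Q$.

For $u\in\mathbb C^2$,
$$\operatorname{Im}(\bar u\cdot Qu)=|u_1\Xi+u_2B\omega|^2 .$$
If $Qu=0$, then $u_1\Xi+u_2B\omega=0$. Differentiating the first formula of (3.3) then gives $0=(Qu)_1=-ku_2$. Hence $u_1\Xi=0$ and $u=0$. So $Q$ is invertible at every loop.

**Step 2: reduction.** By (3.2) and Lemma 2.2, $\|R_h[\rho]\|_{(\sigma)}\le C$. By Lemma 2.1(i), Cauchy–Schwarz and the trace theorem, $\|K_h[\rho]\|_{(\sigma)}\le C$. Since $\sigma<d/2$, we may assume by density that $\hat f\in C_c^\infty(\mathbb R^d\setminus0)$ and $g\in C_c^\infty$.

Lemma 3.1 gives, up to $O(h^2)$ in $L^2$,
$$e^{-itH_h/h}f(y)=(2\pi)^{-d}\int e^{i\psi(t,\xi)/h}\,e^{y\cdot(X+i\Xi)-h|y|^2/2}\,a\,d\xi.\tag{3.4}$$
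The amplitude is smooth uniformly in $h$ and in $y\in\operatorname{supp}g$. Split $\rho$ into a part supported very near $0$ and a part vanishing near $0$.

**Step 3: small times.** Write $\psi=t\psi_1$, where $\psi_1(0,\xi)=-\frac12(|\xi|^2-k^2)$. For small $t$, $\nabla_\xi\psi_1\ne0$ on $\operatorname{supp}\hat f$. Put $t=h\tau$. Two integrations by parts show that (3.4) is $O(\langle\tau\rangle^{-2})$. For fixed $\tau$ it converges to $e^{-i\tau H_0}f(y)$. By dominated convergence, this part of $R_h[\rho]f$ tends, on $\operatorname{supp}g$, to
$$i\rho(0)\int_0^\infty e^{-i\tau H_0}f\,d\tau=\rho(0)R_0f.$$

**Step 4: the remaining times.** The other part equals $i(2\pi)^{-d}\int_{\mathbb S}J_h(\omega)\,d\omega$, where
$$J_h(\omega)=h^{-1}\iint e^{i\psi(t,r\omega)/h}\,\rho(t)\,e^{y\cdot(X+i\Xi)-h|y|^2/2}\,a\,r^{d-1}\,dt\,dr .$$
For each fixed $\omega$, Step 1 and complex stationary phase [Hö, Theorems 7.7.1 and 7.7.5] give
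$$J_h(\omega)=2\pi k^{d-1}\sum_{t:(t,\omega)\in\mathcal L}\rho(t)e^{iA/h}q\,e^{iy\cdot\Xi}\hat f(k\omega)+o(1),$$
uniformly in $y$ and $\rho$. By dominated convergence, it remains to prove that $J_h(\omega)=O(1)$ uniformly in $\omega$.

Use a partition of unity in $(t,r,\omega)$. Pieces on which $\operatorname{Im}\psi>0$ or $\nabla_{t,r}\psi\neq0$ contribute $O(h^\infty)$. Near a loop, the invertibility of $Q$ gives
$$|\nabla\psi(\zeta)-\nabla\psi(\zeta')|\ge2c|\zeta-\zeta'|$$
for $\zeta,\zeta'$ in a small closed disc of the $(t,r)$-plane, uniformly for nearby $\omega$. If $\zeta_\omega$ minimizes $|\nabla\psi|$ on that disc, then $|\nabla\psi(\zeta)|\ge c|\zeta-\zeta_\omega|$.

Cut off smoothly at distance $\sqrt h$ from $\zeta_\omega$. The inner part of $J_h$ is $O(1)$ by its area. Two integrations by parts bound the outer part by
$$Ch\int_{|\zeta-\zeta_\omega|\ge\sqrt h}|\zeta-\zeta_\omega|^{-4}\,d\zeta=O(1).\qquad\square$$

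Write $|f|_{\mathbb S}=\|\hat f(k\,\cdot)\|_{L^2(\mathbb S)}$.

**Corollary 3.3.** *For $f,g\in L^2_\sigma$,*
$$\limsup_{h\to0}e_h(f)\le C|f|_{\mathbb S}^2,\qquad\limsup_{h\to0}|\langle(R_h(1)-R_0)f,g\rangle|\le C|f|_{\mathbb S}|g|_{\mathbb S}.$$

*Proof.* Take $\rho\in C_c^\infty((-t_0,t_0))$ real and even, with $\rho(0)=1$ and $\hat\rho\ge0$. Then
$$\operatorname{Im}F_{\rho e^{-t}}=(2\pi)^{-1}\hat\rho*(1+\tau^2)^{-1}\ge c(1+\tau^2)^{-1}.$$
No loop has its time in $\operatorname{supp}\rho$, so Proposition 3.2 gives
$$c\,e_h(f)\le\operatorname{Im}\langle R_h[\rho e^{-t}]f,f\rangle\to\operatorname{Im}\langle R_0f,f\rangle=C|f|_{\mathbb S}^2.$$
The second claim follows from the first, from (3.2), and from Proposition 3.2 applied to $\rho$. $\square$

## 4. Sources that radiate into escaping directions

Call $f\in\mathcal S$ *admissible* if $\operatorname{supp}\hat f\cap k\mathbb S\subset k\mathcal E$. By Lemma 2.1, $K_{h,\alpha}f$ is then an integral over a compact subset of $\mathcal L$.

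**Proposition 4.1.** *Fix $s>1/2$ and $N$. Let $f$ be admissible and $g\in C_c^\infty$. Then*
$$\langle(R_h(\alpha)-R_0-K_{h,\alpha})f,g\rangle\to0\quad\text{as }h\to0,$$
*uniformly over those $\alpha\in(0,1]$ for which $\|R_h(\alpha)\|_{(s)}\le h^{-N}$.*

*Proof.* Fix an integer $J>N+s+1$. A frequency cutoff reduces the proof to two cases.

**Case 1: $\hat f$ vanishes near $k\mathbb S$.** The Schwartz functions with this property are preserved by $R_0$ and by multiplication by polynomials. Expand
$$n^2(hx)-n^2(0)+ih\alpha=\sum_{1\le j<J}h^jp_j(x)+O(h^J\langle x\rangle^J)$$
with polynomials $p_j$. Put $v_0=R_0f$ and $v_l=R_0\sum_{j=1}^lp_jv_{l-j}$. Then
$$(H_h-ih\alpha)\sum_{l<J}h^lv_l=f+O(h^J)\quad\text{in }L^2_s.$$
Hence $R_h(\alpha)f\to R_0f$ in $L^2_{-s}$, while $K_{h,\alpha}f=0$.

**Case 2: $\hat f$ is supported in a sufficiently small neighbourhood of $kE$, with $E\subset\mathcal E$ compact.** Let $\chi_0\in C_c^\infty$ equal $1$ near $0$, and set
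$$\tilde n^2=n_\infty^2+(1-\chi_0(x/L))(n^2-n_\infty^2).$$
By (2.1), this index is non-trapping for large $L$. Let $\tilde P$ be the corresponding operator. Choose $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}\chi_0(\cdot/L)$, and take $R$ from (E2) for $\tilde P$.

Take $T$ from Lemma 2.1(ii). If the neighbourhood of $kE$ is small enough, then $(X,\Xi)(t,\xi)$ lies in a compact subset of $\Omega(R)$ for $\xi\in\operatorname{supp}\hat f$ and $T\le t\le T+1$.

Let $\rho=1$ on $[0,T]$, with support in $[0,T+1]$. With $v$ from Lemma 3.1 on $[0,T+1]$, put
$$u=\frac ih\int_0^\infty\rho e^{-\alpha t}v\,dt,\qquad f^+=-\int_0^\infty\rho'e^{-\alpha t}v\,dt,\qquad u^+=(\tilde P-ih\alpha)^{-1}f^+ .$$
Then $(P-ih\alpha)u=f_h-f^++O(h^J)$ in $L^2_s$.

The function $f^+$ is a superposition, with polynomially bounded weights, of Gaussian wave packets centred in a compact subset of $\Omega(R)$. So $f^+=\mathrm{Op}_h(b)f^++O(h^\infty)$ in every weighted space, for some $b\in C_c^\infty(\Omega(R))$. By (E1) and (E2) for $\tilde P$, we get $\chi u^+=O(h^\infty)$. Since $P-\tilde P=(P-\tilde P)\chi$,
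$$(P-ih\alpha)(u+u^+)=f_h+O(h^J)\quad\text{in }L^2_s .$$

Undoing the scaling costs at most $h^{-s}$ in the weighted norm. The assumed resolvent bound therefore gives
$$\langle R_h(\alpha)f,g\rangle=\langle u+u^+,g_h\rangle+o(1)=\langle R_h[\rho e^{-\alpha t}]f,g\rangle+o(1).$$
Now apply Proposition 3.2. All loops with $\omega\in E$ have $t\le T$. The frequency cutoff can be chosen so that $\hat f(k\,\cdot)$ is supported in $E$, and then $K_h[\rho e^{-\alpha t}]f=K_{h,\alpha}f$. $\square$

The next lemma shows that different loops cannot cancel for all sources at once.

**Lemma 4.2.** *Suppose that, along a sequence $(h_j,\alpha_j)$, we have $\langle K_{h_j,\alpha_j}f,g\rangle\to0$ for all admissible $f$ and all $g\in C_c^\infty$. Then $\int_{\mathcal L}\chi(\omega)e^{iA/h_j}dm\to0$ for every $\chi\in C_c^\infty(\mathcal E)$.*

*Proof.* Let $\mathcal L'$ be the compact set of loops with $\omega\in\operatorname{supp}\chi$. The functionals
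$$\Phi_j(F)=\int_{\mathcal L'}\chi\,q\,e^{-\alpha_jt}e^{iA/h_j}F\,dm$$
are uniformly bounded on $C(\mathcal L')$. By hypothesis and density, they tend to zero on all products $u_1(\omega)u_2(\Xi/k)$ with $u_1,u_2\in C(\mathbb S)$.

These products separate points. Indeed, two distinct loops with the same $\omega$ and the same $\Xi$ would make an escaping ray periodic. By the Stone–Weierstrass theorem, $\Phi_j\to0$ pointwise on $C(\mathcal L')$, hence uniformly on compact subsets. Apply this to the compact family $\{e^{\alpha t}/q:0\le\alpha\le1\}$. $\square$

We also use two classical facts about finite measures on $\mathbb R$.

* A measure that is absolutely continuous with respect to a positive Rajchman measure $\mu$ is Rajchman. To see this, approximate its density in $L^1(\mu)$ by trigonometric polynomials.
* By Wiener's theorem, a measure has no atoms if and only if its Fourier transform tends to zero along a set of density one.

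## 5. Proof of Theorem 1

Here $\mathcal E=\mathbb S$. So $\mathcal L$ is compact, $m$ is finite, $\|K_{h,\alpha}\|_{(\sigma)}\le C$, and every $f\in\mathcal S$ is admissible. We first prove the uniform bound
$$\|R_h(\alpha)\|_{(\sigma)}\le C\tag{5.1}$$
for small $h$ (compare [CJ]).

Let $u=R_h(1)f$ and $W=\langle\delta hx\rangle^\sigma$, so that $|\nabla W|\le\delta hW$. Pair the equation with $W^2u$. The imaginary and real parts give
$$h\|Wu\|^2\le|\langle f,W^2u\rangle|+\delta h\|W\nabla u\|\|Wu\|,\qquad\|W\nabla u\|^2\le C\|Wu\|^2+C|\langle f,W^2u\rangle| .$$
Fix $\delta$ small, and split the pairing at $|x|=1/h$. This yields
$$h\|Wu\|^2\le C|\langle f,W^2u\rangle|\le C\|f\|_\sigma\|u\|_{-\sigma}+Ch^\sigma\|f\|_\sigma\|Wu\| .$$
By Lemma 2.2 and $\sigma>1/2$,
$$\|\langle hx\rangle^\sigma R_h(1)f\|\le Ch^{-1/2}\|f\|_\sigma .$$
Complex conjugation gives the same bound for $R_h(1)^*$. By (E1),
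$$\|\langle hx\rangle^{-\sigma}R_h(\alpha)\langle hx\rangle^{-\sigma}\|\le C/h.$$
Now (5.1) follows from the identity
$$R_h(\alpha)=R_h(1)+ih(\alpha-1)R_h(1)^2-h^2(\alpha-1)^2R_h(1)R_h(\alpha)R_h(1).$$

Proposition 4.1 and Lemma 2.3, with $s_0=\sigma<s$ and arbitrary sequences $(h_j,\alpha_j)$, give (1.2).

Clearly (b) implies (a). By (1.2) and Lemma 4.2 with $\chi=1$, (a) implies (c).

Assume (c). For $F\in L^1(m)$, the measure $A_*(Fm)$ is absolutely continuous with respect to $\mu$. So $\int Fe^{iA/h}dm\to0$, uniformly for $F$ in compact subsets of $L^1(m)$. Thus $\langle K_{h,\alpha}f,g\rangle\to0$ uniformly in $\alpha$, for $f,g\in\mathcal S$. By (1.2), (5.1) and Lemma 2.3, (b) holds. $\square$

## 6. Proof of Theorem 2

The bound (5.1) is no longer available. We replace it by a maximal inequality in the frequency $\lambda=1/h$. All suprema over $\alpha$ are over $(0,1]$.

### Step 1: two tools

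If $F$ is holomorphic in the upper half-plane and $\operatorname{Im}F\ge0$, then
$$\int_0^3\sup_{0<\beta\le2}|F(\tau+i\beta)-F(i)|^{1/2}d\tau\le C\,(\operatorname{Im}F(i))^{1/2}.\tag{6.1}$$
Indeed, transplant $F-\operatorname{Re}F(i)$ to the disc, sending $i$ to $0$. By the Kolmogorov–Smirnov theorem, its quasi-norm in the Hardy space with exponent $1/2$ is at most $C\operatorname{Im}F(i)$. The Hardy–Littlewood nontangential maximal theorem then gives (6.1). Both theorems are in [Ga, Chapters II–III].

Next, let $H$ be self-adjoint and $\beta>0$. Let $T_j=(H-i\beta W_j)^{-1}$ for $j=1,2$, where $0<c_1\le W_j\le c_2$. Then
$$|\langle(T_1-T_2)f,f\rangle|\le C(c_1,c_2)\operatorname{Im}\langle T_2f,f\rangle.\tag{6.2}$$
To prove this, put $Y=i\beta(W_1-W_2)$. We have
$$T_1-T_2=T_2(Y+YT_1Y)T_2,\qquad\|Y+YT_1Y\|\le C\beta.$$
Moreover, $c_1\beta\|T_2f\|^2$ and $c_1\beta\|T_2^*f\|^2$ are both at most $\operatorname{Im}\langle T_2f,f\rangle$.

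### Step 2: the maximal inequality

Fix $\ell\ge1$ and let $\lambda\in[\ell,\ell+1]$. Put
$$h_0=1/\ell,\qquad\theta=\lambda/\ell,\qquad\tau=\ell(\theta^2-1)\in[0,3],\qquad W=n^2(h_0x).$$
The function $W$ lies between two positive constants independent of $\ell$. With the dilation $U_\theta f=\theta^{d/2}f(\theta\,\cdot)$,
$$\tilde R_{\lambda,\alpha}:=\theta^{-2}U_\theta R_{1/\lambda}(\alpha)U_\theta^{-1}=(H_{h_0}-h_0\tau W-ih_0\theta\alpha)^{-1}.$$

The function $F(\zeta)=\langle(H_{h_0}-h_0\zeta W)^{-1}f,f\rangle$ is holomorphic in the upper half-plane, with $\operatorname{Im}F\ge0$. Two applications of (6.2) give
$$|F(i)-\langle R_{h_0}(1)f,f\rangle|\le Ce_{h_0}(f),$$
$$|\langle\tilde R_{\lambda,\alpha}f,f\rangle-F(\tau+i\theta\alpha)|\le C\operatorname{Im}F(\tau+i\theta\alpha).$$
Hence $\operatorname{Im}F(i)\le Ce_{h_0}(f)$, and
$$|\langle(\tilde R_{\lambda,\alpha}-R_{h_0}(1))f,f\rangle|\le C|F(\tau+i\theta\alpha)-F(i)|+Ce_{h_0}(f).$$

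Apply (6.1), noting that $d\tau/d\lambda\ge2$. Then polarize, replace $(f,g)$ by $(cf,g/c)$, and optimize over $c>0$. For all $f,g\in L^2$ we obtain
$$\int_\ell^{\ell+1}\sup_\alpha\big|\langle(\tilde R_{\lambda,\alpha}-R_{h_0}(1))f,g\rangle\big|^{1/2}d\lambda\le C\big(e_{h_0}(f)\,e_{h_0}(g)\big)^{1/4}.\tag{6.3}$$

### Step 3: an averaged operator bound

Fix $s_0>(d+1)/2$ and let $M(\lambda)=\sup_\alpha\|R_{1/\lambda}(\alpha)\|_{(s_0)}$. We claim that
$$\sup_{\ell\ge1}\int_\ell^{\ell+1}M(\lambda)^{1/2}\,d\lambda<\infty.\tag{6.4}$$

Choose $\sigma<s_0-d/2$. By (6.3) and Lemma 2.2,
$$\int_\ell^{\ell+1}\sup_\alpha|\langle\tilde R_{\lambda,\alpha}f,g\rangle|^{1/2}d\lambda\le C(\|f\|_\sigma\|g\|_\sigma)^{1/2}.\tag{6.5}$$
Let $\mathcal X$ be the Hilbert space with norm $\|(1-\Delta)^d\langle x\rangle^{s_0}f\|$. Its embedding into $L^2_\sigma$ is Hilbert–Schmidt.

Let $\gamma,\gamma'$ be independent copies of $\sum_j\gamma_j\varphi_j$, where $(\varphi_j)$ is an orthonormal basis of $\mathcal X$ and the $\gamma_j$ are independent standard complex Gaussians. Then $\mathbb E\|\gamma\|_\sigma^2<\infty$. Let $T$ be bounded on $L^2$, and let $u,v$ be unit vectors of $\mathcal X$. Given $\gamma$, the variable $\langle T\gamma,\gamma'\rangle$ is Gaussian with variance at least $|\langle T\gamma,v\rangle|^2$. In turn, $\langle T\gamma,v\rangle$ is Gaussian with variance at least $|\langle Tu,v\rangle|^2$. Therefore
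$$\|T\|_{\mathcal X\to\mathcal X^*}^{1/2}\le C\,\mathbb E|\langle T\gamma,\gamma'\rangle|^{1/2}.$$
Insert $\gamma,\gamma'$ in (6.5) and take expectations. The dilations $U_\theta$ are uniformly bounded on $\mathcal X$, so we obtain (6.4) with the $\mathcal X\to\mathcal X^*$ norm in place of $\|\cdot\|_{(s_0)}$.

Finally, let $G=(H_h+c)^{-1}$ with $c$ large, and let $\zeta=c+ih\alpha$. By ellipticity, $G$ is bounded on $L^2_{s_0}$ and $G^d:L^2_{s_0}\to\mathcal X$ is bounded, uniformly in $h$. The identity
$$R_h(\alpha)=\sum_{j=0}^{2d-1}\zeta^jG^{j+1}+\zeta^{2d}G^dR_h(\alpha)G^d$$
proves (6.4).

In particular, $\Lambda_0=\{\lambda:M(\lambda)\le\lambda\}$ has density one, and Proposition 4.1 applies along $\Lambda_0$ for all $\alpha$.

### Step 4: (c′) implies (b′)

Say that a function of $\lambda$ *tends to zero in density* if, for each $\eta>0$, the set where it exceeds $\eta$ has density zero. By the usual diagonal argument, this is equivalent to convergence along a set of density one.

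For $f\in\mathcal S$ and $g\in C_c^\infty$ put
$$E_{f,g}(\lambda)=\sup_\alpha|\langle(R_{1/\lambda}(\alpha)-R_0)f,g\rangle| .$$
Dilations are strongly continuous on $L^2_{s_0}$, so
$$|\langle(\tilde R_{\lambda,\alpha}-R_{1/\lambda}(\alpha))f,g\rangle|\le o(1)M(\lambda)\quad\text{as }\ell\to\infty.$$
Combining (6.3), (6.4) and Corollary 3.3 gives
$$\limsup_{\ell\to\infty}\int_\ell^{\ell+1}E_{f,g}^{1/2}\,d\lambda\le C(|f|_{\mathbb S}|g|_{\mathbb S})^{1/2}.\tag{6.6}$$

The set $\mathbb S\setminus\mathcal E$ is compact and null. A frequency cutoff therefore gives $f=f_1+f_2$, with $f_1$ admissible and $|f_2|_{\mathbb S}$ as small as we wish.

By (c′) and Wiener's theorem, $|\langle K_{1/\lambda,\alpha}f_1,g\rangle|$ tends to zero in density for each $\alpha$. It is Lipschitz in $\alpha$, uniformly in $\lambda$, so its supremum over $\alpha$ also tends to zero in density. By Proposition 4.1, so does $E_{f_1,g}$. By (6.6), the upper density of $\{E_{f_2,g}>\eta\}$ can be made arbitrarily small. Hence $E_{f,g}$ tends to zero in density.

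Given $s>(d+1)/2$, take $s_0<s$. Let $(g_j)\subset C_c^\infty$ be dense in $L^2_{s_0}$, and fix $M_0,\eta>0$. There is $j$ such that the conditions
$$\lambda\ge j,\qquad M(\lambda)\le M_0,\qquad\max_{a,b\le j}E_{g_a,g_b}(\lambda)\le1/j$$
imply $\sup_\alpha\|R_{1/\lambda}(\alpha)-R_0\|_{(s)}\le\eta$. Otherwise we would obtain a sequence contradicting Lemma 2.3. By (6.4), these conditions fail on a set of upper density at most $CM_0^{-1/2}$. Letting $M_0\to\infty$ proves (b′).

### Step 5: the other implications

Clearly (b′) implies (a′). Assume (a′). Proposition 4.1 and Lemma 4.2 show that, for $0\le\chi\in C_c^\infty(\mathcal E)$, the Fourier transform of $A_*(\chi m)$ tends to zero along $\Lambda\cap\Lambda_0$. By Wiener's theorem this measure has no atoms. Since $\mathcal E$ has full measure, letting $\chi$ increase to $1_{\mathcal E}$ gives (c′). $\square$

## 7. Proof of Corollary 3

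In each case we show that $m(\mathcal L)=0$.

**(i)** Near each of its points, $\mathcal L$ has the form $\{t=T(\omega),\ F(\omega)=0\}$, where $T$ and $F(\omega)=X(T(\omega),k\omega)$ are analytic on a connected open set. Either $F\equiv0$, or the zero set of $F$ is null.

The points with the first behaviour form an open and closed subset of the compact set $\mathcal L$. Its projection to $\mathbb S$ is open and closed. If it were nonempty, every direction would return to the source. Every ray from the source would then return infinitely often, contradicting non-trapping. So it is empty, and $m(\mathcal L)=0$.

**(ii) and (iii)** Let $\Sigma$ be the zero-energy surface over $\{n^2>0\}$, of dimension $2d-1$. Let $\Phi_t$ be the flow, $Y$ its generator, and $\pi$ the projection to $x$. The set
$$\{(t,\zeta)\in(0,\infty)\times\Sigma:\ \pi\Phi_t\zeta=\pi\zeta\}$$
is covered by countably many smooth graphs $t=T(\zeta)$.

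For one such graph, put $F(\zeta)=\pi\Phi_{T(\zeta)}\zeta-\pi\zeta$. At almost every zero of $F$ we have $dF=0$. At such a point, let $\xi$ and $\xi'$ be the initial and final momenta. Then
$$0=dF(Y)=(1+YT)\xi'-\xi .$$
Since $|\xi'|=|\xi|\neq0$, we get $\xi'=\pm\xi$.

If $\xi'=\xi$, the trajectory is periodic, and such points form a null set by hypothesis. If $\xi'=-\xi$, time reversal shows that the momentum vanishes at time $T/2$. The point then lies in the flow-out of
$$\{(x,0):\ n^2(x)=0,\ \nabla n^2(x)\ne0\}.$$
This flow-out is a smooth image of a manifold of dimension $d<2d-1$, so it is null.

Thus almost no point of $\Sigma$ starts a loop. By Fubini's theorem, $m(\mathcal L)=0$ for almost every source position. In case (iii), Fubini's theorem also gives the escape hypothesis of Theorem 2 for almost every position. $\square$

## 8. Proof of Theorem 4

Let $\ell_j>0$ satisfy $\ell_{j+1}\le\frac25\ell_j$ and $\ell_{j+1}/\ell_j\to0$. Let $\nu$ be the law of $\sum_{j\ge1}\epsilon_j\ell_j$, where the $\epsilon_j$ are independent and uniform on $\{0,1\}$. Since $\ell_j>\sum_{i>j}\ell_i$, the measure $\nu$ has no atoms. Also
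$$|\hat\nu(2\pi\lambda)|=\prod_{j\ge1}|\cos(\pi\lambda\ell_j)|.\tag{8.1}$$

**Proposition 8.1.** *There is a smooth, positive, non-trapping index, constant outside a compact set, whose action measure has the same null sets as an image of $\nu$ under an invertible affine map.*

*Proof.* **A flat function.** Let $J=[0.6,0.7]$. At step $j\ge1$, remove an open middle interval of length $4^{-j}|J|$ from each of the $2^{j-1}$ remaining intervals. This leaves a Cantor set $\mathcal C$ of measure $|J|/2$. Its left/right digits $\epsilon_j(L)$ are independent and uniform under normalized Lebesgue measure on $\mathcal C$.

Fix a smooth bump that is positive exactly on $(0,1)$. On each gap of step $j$, place a rescaled copy with integral $\ell_j-\sum_{i>j}\ell_i$. The sum $b$ of these bumps is smooth, because $\ell_j$ decays faster than every exponential. Its zero set in $J$ is $\mathcal C$. By telescoping, its integral over an interval remaining after step $j$ is $\sum_{i>j}\ell_i$. Hence
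$$\int_{0.6}^Lb=\sum_j\epsilon_j(L)\ell_j\qquad(L\in\mathcal C).\tag{8.2}$$

**Radial indices.** Let $r=|x-e_1|$, so the source lies at distance $1$ from the centre. Let $w>0$ be smooth on $(0,\infty)$ and equal to $1$ near $0$ and near $\infty$. Define $\eta(r)$ and the index by
$$\log r=\int_1^{\eta}w(u)\frac{du}u,\qquad n^2=\frac{\eta(r)^2}{2r^2}.$$
This index is positive and smooth, and it is constant for small $r$ and for large $r$. At zero energy $(r^2/2)''=2n^2/w(\eta)\ge c>0$, so it is non-trapping.

Rays are planar, and $\dot r^2=(\eta^2-L^2)/r^2$, where $L$ is the angular momentum about $e_1$. A ray leaving the source outwards never returns. A ray leaving inwards with $L\in(0,1)$ comes back to $r=1$ exactly once. By then it has swept the angle
$$\Theta(L)=2L\int_L^1\frac{w(\eta)\,d\eta}{\eta\sqrt{\eta^2-L^2}}.$$
Its action $\int|\Xi|^2dt$ at that time is $L\Theta(L)+I(L)$, where
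$$I(L)=2\int_L^1w(\eta)\sqrt{\eta^2-L^2}\,\frac{d\eta}\eta,\qquad I'=-\Theta .$$
The ray is a loop exactly when $\Theta(L)\in2\pi\mathbb Z$. Surface measure on the inward directions pushes forward to a measure equivalent to $dL$ on $(0,1)$.

**Choice of $w$.** Choose a smooth nonincreasing $\Theta_0:(0,1)\to(0,4\pi)$ that equals $2\arccos L$ near $1$ and equals $2\pi$ exactly on $J$. For small $\kappa>0$ put $\Theta_*=\Theta_0-\kappa b$ and
$$w_*(\eta)=-\frac1\pi\int_\eta^1\frac{u\,\Theta_*'(u)}{\sqrt{u^2-\eta^2}}\,du .$$
Let $G=\Theta_*-2\arccos$, extended by zero beyond $1$. Then
$$w_*(\eta)=1-\frac1\pi\int_0^\infty G'\big(\sqrt{\eta^2+v^2}\big)\,dv,$$
so $w_*$ is smooth and equals $1$ near $\eta=1$. It is positive when $\kappa=0$, hence positive on $[1/4,1]$ for small $\kappa$.

Take any $w$ as above that equals $w_*$ on $[1/2,1]$. Fubini's theorem and the identity
$$\int_L^u\frac{d\eta}{\eta\sqrt{(\eta^2-L^2)(u^2-\eta^2)}}=\frac\pi{2Lu}$$
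give $\Theta=\Theta_*$ on $[1/2,1)$. For small $\kappa$, the loops with $L\ge1/2$ are thus exactly those with $L\in\mathcal C$.

To deal with the other loops, replace $w$ by $w+c\beta$, where $0<c<1$ and $\beta\ge0$ is smooth and positive exactly on $(1/4,1/2)$. This does not change $\Theta$ on $[1/2,1)$. For each $L\in(0,1/2)$, $\Theta(L)$ is strictly increasing in $c$, so only countably many $c$ give $\Theta(L)\in2\pi\mathbb Z$. By Fubini's theorem we can choose $c$ so that the loops with $L<1/2$ form a null set.

On $\mathcal C$ the action equals $2\pi L+I(L)$. The derivative of this function on $J$ is $2\pi-\Theta=\kappa b$. By (8.2), the action on $\mathcal C$ is a constant plus $\kappa\sum_j\epsilon_j(L)\ell_j$. $\square$

For this index $m(\mathcal L)>0$ and $\mu$ has no atoms. Moreover, $\mu$ is Rajchman if and only if $\nu$ is. It remains to choose the sequence $(\ell_j)$.

**Proof of (ii).** Take $\ell_j=3^{-j^2}$. At $\lambda=3^{N^2}$, the first $N$ factors of (8.1) equal $1$, and the product of the others tends to $1$. So $\nu$ is not Rajchman. By Theorems 1 and 2, (a) fails and (b′) holds.

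**Proof of (i).** Take $\ell_0=1$ and $\ell_j=2\ell_{j-1}/p_j$, with the odd integers
$$p_j=5+2\lfloor\log\log(j+2)\rfloor .$$
For large $\lambda$, let $N$ be the last index with $\lambda\ell_N\ge1$, and put $p=p_{N+1}$. For $1\le j\le N$, let $y_j=\lambda\ell_{N+1-j}$, and let $k_j$ be a nearest integer to $y_j$. Then $1\le y_j<(p/2)^j$, so $1\le k_j\le p^j$.

We claim that, if $pj\le N$, some $i\in[j,pj]$ satisfies $|y_i-k_i|\ge1/(2p)$. Suppose not. Since $2y_{i+1}=p_{N+1-i}\,y_i$, we would have
$$|2k_{i+1}-p_{N+1-i}\,k_i|<\frac{2+p}{2p}<1\qquad(j\le i<pj).$$
These integers would therefore vanish. All the $p_i$ are odd, so $2^{(p-1)j}$ would divide $k_j$. This contradicts $1\le k_j\le p^j<2^{(p-1)j}$.

Apply the claim to the disjoint intervals given by $j=(2p)^l$, for $0\le l<\lfloor\log N/\log2p\rfloor$. Since $\cos(\pi/2p)\le e^{-1/p^2}$, formula (8.1) gives
$$|\hat\nu(2\pi\lambda)|\le\exp\Big(-p^{-2}\Big\lfloor\frac{\log N}{\log2p}\Big\rfloor\Big).$$
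As $\lambda\to\infty$, we have $N\to\infty$ and $p=O(\log\log N)$, so the right side tends to zero. Thus $\nu$ is Rajchman, and Theorem 1 gives (b). $\square$
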